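\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Hardness Results for the Bilu--Linial Signing Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bilu and Linial conjectured that the edges of every $d$-regular graph can be signed so that the signed adjacency matrix has operator norm at most $2\sqrt{d-1}$. The conjecture holds for bipartite graphs and was recently disproved in general. We prove that, for every fixed $d\ge3$, it is NP-complete to decide whether a $d$-regular graph has such a signing.

We also prove that there is an absolute constant $\kappa>0$ such that, for every $d\ge19$, it is NP-hard to distinguish bipartite graphs of maximum degree $d$ that have a signing of norm $\sqrt d$ from those in which every signing has norm at least $(1+\kappa)\sqrt d$. So the best signing cannot be approximated within a constant factor that does not depend on the degree. This answers a question left open by Carlson, Chandrasekaran, Chang and Kolla.
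\end{abstract}

\section{Introduction}

Bilu and Linial~\cite{BL} posed the following discrepancy problem: given a graph $G$, choose a sign $\sigma(e)\in\{\pm1\}$ for every edge so as to minimize the operator norm of the signed adjacency matrix $A_\sigma$. A signing describes a 2-lift of $G$, and the eigenvalues of the lift are those of $G$ together with those of $A_\sigma$. With the construction of Ramanujan graphs in mind, they conjectured that every $d$-regular graph has a signing with
\[
\norm{A_\sigma}\le 2\sqrt{d-1}.
\]
We call such a signing \emph{Ramanujan}. Marcus, Spielman and Srivastava~\cite{MSS} proved the conjecture for bipartite graphs. Xu~\cite{Xu1} found a 3-regular counterexample, and Beiruty~\cite{Be1} found counterexamples of every degree $d\ge3$.

There are now efficient algorithms as well. For bipartite graphs of maximum degree $d$, Xu~\cite{Xu2} finds a signing of norm at most $2\sqrt{d-1}$ in polynomial time. For general graphs, Beiruty~\cite{Be2} achieves norm below $\sqrt{5(d-1)}$; see also Jadbabaie, Saberi and Sra~\cite{JSS}. These guarantees depend only on the degree. They do not tell us which graphs satisfy the conjecture, or how close one can get to the best signing of a given graph. The only hardness result we know of is due to Carlson, Chandrasekaran, Chang and Kolla~\cite{CCCK}. They proved that it is NP-complete to decide whether a symmetric matrix can be signed so that its largest eigenvalue is at most a given number. Their hard matrices have nonzero diagonal entries, and they left open the case of adjacency matrices.

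To state our results, we define
\[
\rho(G)=\min_\sigma\norm{A_\sigma}.
\]
A vertex of degree $d$ gives a row of norm $\sqrt d$, so $\rho(G)\ge\sqrt d$ when the maximum degree is $d$.

We prove that for every $d\ge3$ it is NP-complete to decide whether a $d$-regular graph has $\rho(G)\le2\sqrt{d-1}$ (Theorem~\ref{thm:ram}). Unless $\mathrm{NP}=\mathrm{coNP}$, the counterexamples to the conjecture therefore cannot all be certified by short proofs. We also prove that there is a constant $\kappa>0$ such that, for every $d\ge19$, it is NP-hard to distinguish bipartite graphs of maximum degree $d$ with $\rho(G)=\sqrt d$ from those with $\rho(G)\ge(1+\kappa)\sqrt d$ (Theorem~\ref{thm:general}). As these graphs satisfy $\rho(G)\le2\sqrt{d-1}$, the gap has the largest possible order in $d$. Both theorems grow out of the case $d=19$ (Theorem~\ref{thm:19}), which already answers the question of~\cite{CCCK}.

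Our approach comes from the hardness proof of Spielman and Zhang~\cite{SZ} for Weaver's discrepancy problem, which in turn was modeled on that of Charikar, Newman and Nikolov~\cite{CNN} for Spencer's problem. Spielman and Zhang encode 2-2 Set Splitting so that an unsatisfiable instance leaves many small errors in a matrix. They then compress the matrix in such a way that different errors land on different off-diagonal entries. The errors cannot cancel there, so they add up in the Frobenius norm and force a large operator norm.

We carry out the same two steps, but their matrices are not available to us, because a reduction to the signing problem may specify only a pattern of zeros and ones. We must store each variable in the sign of a cycle. We must also amplify the errors without giving the signer new ways to cancel them. Our amplification multiplies the degree by $k$ and gives each error $k^2$ separate entries per row. Reaching the threshold $2\sqrt{d-1}$ takes a third step, in which subgraphs containing triangles shift the spectrum by a prescribed amount however they are signed. Such subgraphs yield counterexamples to the conjecture, and the discovery of counterexamples belongs to~\cite{Xu1,Be1}. We build our own because we need to control the shift from both sides.

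\section{Notation}

All graphs are finite and simple. The \emph{sign} of a path or cycle is the product of the signs of its edges. \emph{Switching} a vertex negates the signs of its edges, which conjugates $A_\sigma$ by a diagonal $\pm1$ matrix.

We call the two sides of a bipartite graph \emph{rows} and \emph{columns}, and write $B_\sigma$ for the signed matrix that they index. In a bipartite graph,
\[
\lambda_{\max}(A_\sigma)=\norm{A_\sigma}=\norm{B_\sigma}.
\]
For rows $r$ and $r'$, we let $\ip{r}{r'}$ be the $(r,r')$ entry of $B_\sigma B_\sigma^T$. It is the sum of $\sigma(rw)\sigma(r'w)$ over their common columns $w$. Rows with exactly two common columns are orthogonal if and only if the 4-cycle that they span is negative.

We write $\norm{M}_F$ for the Frobenius norm, $M\succeq0$ when $M$ is positive semidefinite, and $[k]$ for $\{1,\dots,k\}$.

\section{2-2 Set Splitting}

An instance of 2-2 Set Splitting is a list of sets $S_1,\dots,S_m$, each containing four variables. An assignment $x$ of values $\pm1$ to the variables \emph{satisfies} $S_j$ if $\sum_{i\in S_j}x_i=0$. The instance is \emph{$\gamma$-unsatisfiable} if every assignment fails on at least $\gamma m$ sets. We use the following bounded-occurrence form of a theorem of Guruswami~\cite{Gur}.

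\begin{theorem}[{\cite[Lemma 3.2]{SZ}}]\label{thm:split}
There is a constant $\gamma>0$ for which it is NP-hard to distinguish satisfiable instances of 2-2 Set Splitting from $\gamma$-unsatisfiable ones, even if every variable lies in at most three sets.
\end{theorem}

We turn such an instance into a bipartite graph. Discard unused variables. Give each set $S_j$ a new variable of its own, called its \emph{anchor}, and let $S_j^+$ be $S_j$ together with its anchor. The graph has rows $a_j,b_j$ and a column $c_j$ for each set. It has rows $e_i,f_i$ and columns $g_i,h_i$ for each variable, anchors included. It also has a column $c_{j,i}$ for each $i\in S_j^+$. The neighborhoods of the rows are
\begin{align*}
N(a_j)&=\{c_j\}\cup\{c_{j,i},\,g_i: i\in S_j^+\}, &
N(e_i)&=\{g_i,h_i\}\cup\{c_j: S_j^+\ni i\},\\
N(b_j)&=\{c_j\}\cup\{c_{j,i},\,h_i: i\in S_j^+\}, &
N(f_i)&=\{g_i,h_i\}\cup\{c_{j,i}: S_j^+\ni i\}.
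\end{align*}
The \emph{tight pairs of $S_j$} are the following 22 pairs of rows:
\begin{itemize}
\item $\{a_j,b_j\}$, whose common columns are $c_j$ and the five columns $c_{j,i}$;
\item for each $i\in S_j^+$, the pairs $\{a_j,e_i\}$, $\{a_j,f_i\}$, $\{b_j,e_i\}$ and $\{b_j,f_i\}$, whose common columns are $\{c_j,g_i\}$, $\{c_{j,i},g_i\}$, $\{c_j,h_i\}$ and $\{c_{j,i},h_i\}$ respectively;
\item $\{e_i,f_i\}$ for the anchor $i$ of $S_j$, whose common columns are $g_i$ and $h_i$.
\end{itemize}
Different sets have different tight pairs. A tight pair has an even number of common columns, so its inner product is either $0$ or at least $2$ in absolute value.

\begin{lemma}\label{lem:gadget}
If the instance is satisfiable, then some signing makes every tight pair orthogonal. Conversely, every signing determines an assignment that satisfies each set whose tight pairs are all orthogonal.
\end{lemma}

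\begin{proof}
Extend a satisfying assignment $x$ by setting every anchor to $-1$. Put
\[
\sigma(e_ig_i)=\sigma(e_ih_i)=\sigma(f_ig_i)=-1,\qquad
\sigma(f_ih_i)=-x_i,\qquad \sigma(b_jc_{j,i})=x_i,
\]
and make all other edges positive. The four pairs in the second item have inner products $1-1$, $1-1$, $1-1$ and $x_i-x_i$. We also have $\ip{e_i}{f_i}=1+x_i$, which vanishes for anchors, and $\ip{a_j}{b_j}=1+\sum_{i\in S_j^+}x_i=0$.

Given any signing, let $x_i$ be the sign of the cycle $e_ig_if_ih_i$. Suppose that the tight pairs of $S_j$ are orthogonal. For $i\in S_j^+$, the rows $a_j,b_j,e_i,f_i$ and the columns $c_j,c_{j,i},g_i,h_i$ span a cube. Four of its faces come from the pairs in the second item, and so are negative. Each edge lies in two faces, so the signs of the six faces multiply to $1$. Hence the face $a_jc_jb_jc_{j,i}$ has the same sign $x_i$ as the opposite face. This gives
\[
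0=\ip{a_j}{b_j}=\sigma(a_jc_j)\sigma(b_jc_j)\Big(1+\sum_{i\in S_j^+}x_i\Big).
\]
The third item forces the anchor to be $-1$, and so $\sum_{i\in S_j}x_i=0$.
\end{proof}

\section{$d=19$}

\begin{theorem}\label{thm:19}
For bipartite graphs $G$ of maximum degree $19$, it is NP-hard to distinguish $\rho(G)=\sqrt{19}$ from $\rho(G)\ge\sqrt{21}$.
\end{theorem}

It remains to deal with the pairs of rows that are not tight. For each such pair and each of its common columns, add a new column adjacent to those two rows only. The pairs affected are
\begin{itemize}
\item $\{a_j,a_{j'}\}$ and $\{b_j,b_{j'}\}$, once for each variable shared by $S_j$ and $S_{j'}$;
\item $\{e_i,e_{i'}\}$, once for each $S_j^+$ that contains both $i$ and $i'$;
\item $\{e_i,f_i\}$, twice, when $i$ is not an anchor.
\end{itemize}
Now $a_j$ and $b_j$ have degree at most $11+4\cdot2=19$, the row $e_i$ has degree at most $5+3\cdot4+2=19$, and $f_i$ has degree at most $7$. Add columns of degree one until every row has degree exactly $19$, and call the result $G_0$. None of the new columns is common to a tight pair.

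\begin{lemma}\label{lem:base}
The graph $G_0$ has at most $12m$ rows. Its columns have degree at most $7$, and each row shares columns with at most $19$ other rows. Moreover,
\begin{enumerate}
\item[a.] if the instance is satisfiable, then some signing has $B_\sigma B_\sigma^T=19I$;
\item[b.] if the instance is $\gamma$-unsatisfiable, then every signing has at least $\gamma m$ tight pairs with $|\ip{r}{r'}|\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are at most $5m$ variables, counting anchors, and hence at most $12m$ rows. The columns of largest degree are the $c_j$, which have degree $7$. The rows $a_j$ and $b_j$ each share columns with at most $1+10+8$ others, $e_i$ with at most $1+6+12$, and $f_i$ with at most $7$.

For part a, start with the signing from Lemma~\ref{lem:gadget}. Each new column of degree two was created for one pair of rows and one of their common columns. Sign it so that it cancels the contribution of that column to their inner product. Then all pairs of rows are orthogonal. Part b follows from the second half of Lemma~\ref{lem:gadget}.
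\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:19}]
In the satisfiable case $\rho(G_0)=\sqrt{19}$. In the other case, every $B_\sigma B_\sigma^T$ has a $2\times2$ principal submatrix with diagonal entries $19$ and off-diagonal entries of absolute value at least $2$. This submatrix has an eigenvalue of at least $21$.
\end{proof}

\section{General $d$}

\begin{theorem}\label{thm:general}
There is a constant $\kappa>0$ such that for every $d\ge19$ it is NP-hard to distinguish bipartite graphs $G$ of maximum degree $d$ with $\rho(G)=\sqrt d$ from those with $\rho(G)\ge(1+\kappa)\sqrt d$.
\end{theorem}

Padding $G_0$ to degree $d$ would only separate $\sqrt d$ from $\sqrt{d+2}$. We obtain a constant ratio by producing many more errors in each row, and we measure their combined effect with the following inequality.

\begin{lemma}\label{lem:frob}
If $M\succeq0$ is an $N\times N$ matrix whose diagonal entries all equal $d>0$, then
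\[
\norm{M}\ge d+\frac{\norm{M-dI}_F^2}{Nd}.
\]
\end{lemma}

\begin{proof}
The eigenvalues $\lambda_i$ of $M-dI$ sum to zero and lie in $[-d,\mu]$, where $\mu=\norm M-d$. So $0\le\sum_i(\mu-\lambda_i)(\lambda_i+d)=N\mu d-\sum_i\lambda_i^2$.
\end{proof}

Let $k$ be the power of two for which $19k\le d<38k$. By Lemma~\ref{lem:base}, we can greedily give each row $r$ of $G_0$ a color $\chi(r)\in[20]$ so that rows with a common column have different colors.

The new graph $G$ has a row $(r,z)$ for each row $r$ of $G_0$ and each $z\in[k]^{20}$. It has a column $(w,y)$ for each column $w$ of $G_0$ and each $y\in[k]^{20}$. We join $(r,z)$ to $(w,y)$ when $r$ is adjacent to $w$ in $G_0$ and the vectors $z$ and $y$ agree outside coordinate $\chi(r)$. The rows now have degree $19k$ and the columns have degree at most $7k$. Finally, we attach $d-19k$ columns of degree one to each row.

\begin{lemma}\label{lem:amp}
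If the instance is satisfiable, then some signing of $G$ has $B_\sigma B_\sigma^T=dI$. If it is $\gamma$-unsatisfiable, then every signing of $G$ has
\[
\norm{B_\sigma B_\sigma^T-dI}_F^2\ge8\gamma mk^{22}.
\]
\end{lemma}

\begin{proof}
Let $H$ be a Hadamard matrix of order $k$. For $c\in[20]$, let $H_c$ be the tensor product of twenty $k\times k$ matrices, with $H$ in position $c$ and the identity elsewhere. Its entry $(z,y)$ is $\pm1$ if $z$ and $y$ agree outside coordinate $c$, and is $0$ otherwise. Also, $H_cH_c^T=kI$.

In the satisfiable case, let $\sigma_0$ be the signing from Lemma~\ref{lem:base}a. Sign the block of $G$ that corresponds to an edge $rw$ by $\sigma_0(rw)H_{\chi(r)}$. For $r\ne r'$, the $(r,r')$ block of $B_\sigma B_\sigma^T$ is $\ip{r}{r'}H_{\chi(r)}H_{\chi(r')}^T=0$. Each diagonal block is $19kI+(d-19k)I=dI$.

In the other case, fix any signing of $G$. For $y,t\in[k]^{20}$, let $y^{(c)}$ be the result of replacing coordinate $c$ of $y$ by $t_c$. The map
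\[
w\mapsto(w,y),\qquad r\mapsto(r,y^{(\chi(r))})
\]
embeds $G_0$ in $G$, and so induces a signing of $G_0$.

Consider a tight pair $\{r,r'\}$, with colors $c\ne c'$. A common column of the images of $r$ and $r'$ has the form $(w,y')$, where $w$ is common to $r$ and $r'$, and where $y'$ agrees with $y^{(c)}$ outside $c$ and with $y^{(c')}$ outside $c'$. These conditions force $y'=y$. So the two images have the same inner product in $G$ as $r$ and $r'$ have in the induced signing of $G_0$. The two images also determine $r$, $r'$, $y$, $t_c$ and $t_{c'}$, so they arise from exactly $k^{18}$ of the $k^{40}$ embeddings.

By Lemma~\ref{lem:base}b, each embedding supplies at least $\gamma m$ pairs whose inner product has absolute value at least $2$. Hence $G$ has at least $\gamma mk^{22}$ distinct such pairs. Each contributes at least $2\cdot2^2$ to the squared Frobenius norm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
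The graph $G$ has maximum degree $d$ and can be built in time polynomial in $m$ and $d$. In the satisfiable case $\rho(G)=\sqrt d$. In the $\gamma$-unsatisfiable case, recall that $G$ has at most $12mk^{20}$ rows and that $k>d/38$. Lemmas~\ref{lem:frob} and~\ref{lem:amp} show that every signing has
\[
\norm{B_\sigma}^2\ge d+\frac{8\gamma mk^{22}}{12mk^{20}d}\ge\Big(1+\frac{\gamma}{2166}\Big)d .
\]
So we may take $\kappa=\sqrt{1+\gamma/2166}-1$.
\end{proof}

\section{The threshold $2\sqrt{d-1}$}

\begin{theorem}\label{thm:ram}
For every $d\ge3$, it is NP-complete to decide whether a $d$-regular graph has a Ramanujan signing. Moreover, there is a $\delta_d>0$ for which it is NP-hard to distinguish $d$-regular graphs $G$ with $\rho(G)\le2\sqrt{d-1}$ from those with $\rho(G)\ge2\sqrt{d-1}+\delta_d$.
\end{theorem}

We first replace the Ramanujan condition by the nonnegativity of two quadratic forms on a graph that need not be regular. We then build gadgets that lower the diagonals of these forms, and use them to move the gap of Theorem~\ref{thm:19} to the point where the forms stop being nonnegative. In this section $d$ is fixed, and constants may depend on it. Set
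\[
q=d-1,\qquad u=1/\sqrt q,\qquad \beta=1-u^2 .
\]
For $0<t<1$, define
\[
\varepsilon_t(a,b)=\frac{t^2(a^2+b^2)-2tab}{1-t^2}=\frac{(b-ta)^2}{1-t^2}-b^2 .
\]
For a graph $F$ with signing $\sigma$, let
\[
Q_\sigma(x)=\sum_{v}x_v^2+\sum_{vw\in E(F)}\varepsilon_u\big(\sigma(vw)x_v,\,x_w\big).
\]
This is a multiple of the Bethe Hessian of the signed graph (see~\cite{SKZ}). If $D$ is the diagonal matrix of degrees, then expanding both sides gives
\begin{equation}\label{eq:hess}
x^T\big(2\sqrt q\,I-A_\sigma-u(dI-D)\big)x=\frac{\beta}{u}\,Q_\sigma(x).
\end{equation}
Attaching a new leaf $w$ to a vertex $v$ increases $Q_\sigma$ by
\begin{equation}\label{eq:leaf}
\big(x_w-u\,\sigma(vw)x_v\big)^2/\beta .
\end{equation}
The \emph{contribution} of a path to $Q_\sigma$ is the sum of the terms of its edges and its interior vertices.

\begin{lemma}\label{lem:elim}
\begin{enumerate}
\item[a.] Consider a path of length $\ell$ and sign $\tau$ whose ends, which may coincide, have values $a$ and $b$. The minimum of its contribution over the interior values is $\varepsilon_{u^\ell}(\tau a,b)$. The minimizer is linear in $(a,b)$.
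\item[b.] If $0<t<1$ and $(1-t^2)y<1$, then
\[
\min_b\big[\varepsilon_t(a,b)+(1-y)b^2\big]=-\frac{t^2y}{1-(1-t^2)y}\,a^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let the values along the path be $x_0=a,x_1,\dots,x_\ell=b$, let the edge signs be $\sigma_j$, and put $\xi_j=x_j-u\sigma_jx_{j-1}$. The contribution is $\sum_j\xi_j^2/\beta-b^2$. The $\xi_j$ are subject to a single constraint, of the form $\sum_j\pm u^{\ell-j}\xi_j=b-u^\ell\tau a$. As $\sum_ju^{2(\ell-j)}=(1-u^{2\ell})/\beta$, part a follows from Cauchy--Schwarz and its equality case. In part b the expression is $(b-ta)^2/(1-t^2)-yb^2$. It is strictly convex in $b$, and is minimized at $b=ta/(1-(1-t^2)y)$.
\end{proof}

We next explain how to make a graph regular. Let $F$ have maximum degree at most $d$, and let $T\ge1$. To each vertex $v$ attach $d-\deg(v)$ complete $q$-ary trees with $T$ levels, each by an edge to its root. Call this graph $F_T$. The leaves of the new trees have degree $1$, and all other vertices have degree $d$. Take $2^q$ copies of $F_T$, indexed by the vertices of the $q$-dimensional cube, and join the copies of each leaf by the edges of that cube. The resulting graph $\widehat F_T$ is $d$-regular.

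\begin{lemma}\label{lem:complete}
\begin{enumerate}
\item[a.] If $F$ has a signing for which $Q_\sigma$ and $Q_{-\sigma}$ are nonnegative, then $\rho(\widehat F_T)\le2\sqrt q$.
\item[b.] Let $\delta>0$ and $T\ge6/\delta$. Suppose that for every signing of $F$ there is an $x\ne0$ with $\min\{Q_\sigma(x),Q_{-\sigma}(x)\}\le-\delta\norm x^2$. Then
\[
\rho(\widehat F_T)\ge2\sqrt q+\frac{\beta\delta}{2u(1+2T)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda$ be the diagonal projection onto the leaves of the new trees. On $F_T$ we have $u(dI-D)=\sqrt q\,\Lambda$.

For part a, extend $\sigma$ arbitrarily to $F_T$. By~\eqref{eq:leaf} both forms stay nonnegative, so~\eqref{eq:hess} gives
\[
2\sqrt q\,I\pm A_\sigma-\sqrt q\,\Lambda\succeq0 .
\]
The $q$-cube has a signed adjacency matrix $C_q$ with $C_q^2=qI$, as used by Huang~\cite{Hu}: take $C_0=0$ and $C_{j+1}=\left(\begin{smallmatrix}C_j&I\\I&-C_j\end{smallmatrix}\right)$. Sign $\widehat F_T$ by $A_\sigma\otimes I+\Lambda\otimes C_q$. Diagonalizing $C_q$ splits this matrix into blocks $A_\sigma\pm\sqrt q\,\Lambda$. By the last display, each block has norm at most $2\sqrt q$.

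For part b, take any signing of $\widehat F_T$ and restrict it to one copy of $F_T$. After negating the signing if necessary, there is a unit vector $x$ on $F$ with $Q_\sigma(x)\le-\delta$. Extend it to a vector $\hat x$ that is zero on all other copies, as follows. A vertex at distance $j$ from $v$ in a tree attached to $v$ receives the value $u^j(1-j/T)x_v$, multiplied by the sign of its path to $v$.

Each tree has $q^{j-1}$ vertices at distance $j$. By~\eqref{eq:leaf}, it adds $u^2x_v^2/(\beta T)$ to $Q_\sigma$. It adds at most $u^2Tx_v^2$ to the squared norm. As $du^2/\beta\le3$ and $du^2\le2$, we obtain
\[
Q_\sigma(\hat x)\le-\delta+3/T\le-\delta/2\qquad\text{and}\qquad\norm{\hat x}^2\le1+2T .
\]
Since $\hat x$ vanishes on the leaves, \eqref{eq:hess} gives $\hat x^T(2\sqrt q\,I-A_\sigma)\hat x\le-\beta\delta/(2u)$.
\end{proof}

A \emph{gadget} is a graph of maximum degree at most $d$ with a root $o$ of degree at most $q$. We say that it has \emph{weight} $y$ if both of the following hold.
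\begin{enumerate}
\item[(i)] For some signing, $Q_\sigma(x)\ge(1-y)x_o^2$ and $Q_{-\sigma}(x)\ge(1-y)x_o^2$ for all $x$.
\item[(ii)] For every signing, there are vectors $x^+$ and $x^-$ with $x^+_o=x^-_o=1$ and
\[
Q_\sigma(x^+)+Q_{-\sigma}(x^-)\le2(1-y).
\]
\end{enumerate}
A single vertex has weight $0$. Define $\varphi(y)=u^2y/(1-\beta y)$, and note that $\varphi$ is an increasing bijection of $[0,1]$ whose derivative is also increasing.

\begin{lemma}\label{lem:join}
Join a new root to the roots of at most $q$ disjoint gadgets with weights $y_i<1$. The result is a gadget of weight $\sum_i\varphi(y_i)$.
\end{lemma}

\begin{proof}
The new form is $x_o^2$ plus, for each $i$, the term of the $i$th new edge and the form of the $i$th gadget. For (i), use the signings given by (i) on the old gadgets and apply Lemma~\ref{lem:elim}b with $t=u$.

For (ii), let $b_i$ be the minimizer in Lemma~\ref{lem:elim}b for $t=u$, $a=1$ and $y=y_i$. Let $\tau_i$ be the sign of the $i$th new edge, and let $x_i^\pm$ be the vectors given by (ii) on the $i$th gadget. On that gadget put $x^+=\tau_ib_ix_i^+$ and $x^-=-\tau_ib_ix_i^-$. The sum of the two forms is at most
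\[
2+2\sum_i\big[\varepsilon_u(1,b_i)+(1-y_i)b_i^2\big]=2-2\sum_i\varphi(y_i).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:dense}
Every nonempty open interval $J\subset(0,1)$ contains the weight of a gadget whose root has degree $1$.
\end{lemma}

\begin{proof}
We begin with gadgets of small positive weight. Join a vertex $v$ of a triangle to the root $o$ by a path of length $p\ge2$, and let $\tau$ be the sign of the triangle. Regard the triangle as a path from $v$ to itself. By Lemma~\ref{lem:elim}a, its least contribution is
\[
\varepsilon_{u^3}(\tau x_v,x_v)=-\frac{2\tau u^3}{1+\tau u^3}\,x_v^2 .
\]
The coefficient $2\tau u^3/(1+\tau u^3)$ is less than $1$. So we may apply Lemma~\ref{lem:elim}a to the path and then Lemma~\ref{lem:elim}b to $v$. For fixed $x_o$, the minimum of all the terms other than $x_o^2$ is $-\omega_\tau x_o^2$, where
\[
\omega_\tau=\frac{2\tau u^{2p+3}}{1-\tau u^3(1-2u^{2p})}.
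\]
A \emph{seed} consists of two copies of this graph that share only their root. Negating a signing changes the signs of both triangles. So the seed satisfies (ii) with $y$ equal to
\[
y_0=\omega_{+1}+\omega_{-1}=\frac{4u^{2p+6}(1-2u^{2p})}{1-u^6(1-2u^{2p})^2}.
\]
Giving its two triangles opposite signs shows that it satisfies (i) with the same value. As $u^{2p}\le1/4$, the weight $y_0$ is positive, and it tends to $0$ as $p$ grows.

Assume $y_0<1$, and define $y_{j+1}=q\varphi(y_j)$ for as long as $y_j<1$. Then $1/y_{j+1}=1/y_j-\beta$. Let $K$ be the first index with $y_K\ge1$. We have $K\ge1/y_0-1$, and $y_K<q$ because $1/y_K>1-\beta$.

Take a complete $q$-ary tree of height $K$, and replace its first $i$ leaves by seeds, for $0\le i\le q^K$. By Lemma~\ref{lem:join} and induction, every subtree of height $j$ is a gadget with weight in $[0,y_j]$. Let $W_i$ be the weight of the whole tree, so that $W_0=0$ and $W_{q^K}=y_K\ge1$. Adding one seed changes the weights only along one path to the root. Since $\varphi'(y_j)=u^2(y_{j+1}/y_j)^2$,
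\[
0\le W_{i+1}-W_i\le y_0\prod_{j<K}\varphi'(y_j)=\frac{u^{2K}y_K^2}{y_0}\le\frac{q^{3-1/y_0}}{y_0}.
\]
The right side tends to $0$ with $y_0$. So for large $p$ some $W_i$ lies in $\varphi^{-1}(J)$. Join a new root to that gadget alone, and apply Lemma~\ref{lem:join}.
\end{proof}

We now describe the reduction. Let $\alpha=u^5$. Fix an even $\ell$ so large that, with $t=u^\ell$,
\[
s=\frac{t}{1-t^2}\le\frac1{40000}.
\]
By Lemma~\ref{lem:dense}, we can fix a gadget $P$ whose root has degree $1$ and whose weight $y$ satisfies
\[
4.4\,s\alpha^2<1-y<4.5\,s\alpha^2 .
\]
Let $G_0$ be a bipartite graph of maximum degree $19$. Replace each of its vertices $v$ by a complete binary tree of height $5$ with root $o_v$. Replace each of its edges $vw$ by a path of length $\ell$ between a leaf of the tree of $v$ and a leaf of the tree of $w$, using no leaf twice. Call this graph the \emph{skeleton}. Attach a copy $P_v$ of $P$ at each $o_v$ by identifying the two roots. The resulting graph $F$ has maximum degree at most $d$.

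\begin{lemma}\label{lem:core}
If $\rho(G_0)\le\sqrt{19}$, then $F$ satisfies the hypothesis of Lemma~\ref{lem:complete}a. There is a constant $\delta>0$ such that if $\rho(G_0)\ge\sqrt{21}$, then $F$ satisfies the hypothesis of Lemma~\ref{lem:complete}b.
\end{lemma}

\begin{proof}
By switching non-root vertices of the binary trees, we may restrict attention to signings $\sigma$ in which those trees are positive. The signs of the paths then define a signing $\tau$ of $G_0$. For a vector $x$ on $F$, write $z_v=x_{o_v}$. Let $R_v\ge0$ be the sum of the terms~\eqref{eq:leaf} over the non-root vertices of the binary tree of $v$. Then $Q_\sigma(x)$ is the sum of the forms of the gadgets $P_v$ and
\[
Z_\sigma(x)=\sum_vR_v+(\text{the contributions of the paths}).
\]
Because $\ell$ is even, the skeleton is bipartite with all the roots $o_v$ on one side. Negating $x$ on the other side turns $Z_\sigma$ into $Z_{-\sigma}$ and does not change $z$.

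Suppose first that $\norm{A_\tau}\le\sqrt{19}$ for some signing $\tau$ of $G_0$. Give the paths these signs, and sign every $P_v$ as in (i). For a leaf $a$ of the tree of $v$, write $x_a=\alpha z_v+\xi_a$. Lemma~\ref{lem:elim}a, applied to the path from $o_v$ to $a$, gives $\xi_a^2\le R_v$. The same lemma shows that the path for an edge $vw$, with ends $a$ and $b$, contributes at least
\[
-2s\,\tau(vw)x_ax_b\ \ge\ -s\Big(2\alpha^2\tau(vw)z_vz_w+\frac{\alpha^2(z_v^2+z_w^2)}{2000}+2001(\xi_a^2+\xi_b^2)\Big).
\]
Here we used $2|\alpha z_v\xi_b|\le\alpha^2z_v^2/2000+2000\xi_b^2$, the same inequality with the ends exchanged, and $2|\xi_a\xi_b|\le\xi_a^2+\xi_b^2$. Every vertex of $G_0$ lies in at most $19$ edges, so
\[
Z_\sigma(x)\ge(1-19\cdot2001\,s)\sum_vR_v-s\alpha^2\Big(\sqrt{19}+\frac{19}{2000}\Big)\norm z^2\ge-4.4\,s\alpha^2\norm z^2 .
\]
The last bound also holds for $Z_{-\sigma}$. The gadgets contribute at least $(1-y)\norm z^2$ to each of $Q_\sigma$ and $Q_{-\sigma}$, so both forms are nonnegative.

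Now suppose that $\rho(G_0)\ge\sqrt{21}$, and let $\sigma$ be arbitrary. As $G_0$ is bipartite, there is a unit vector $z$ with $z^TA_\tau z\ge\sqrt{21}$. Give each vertex at depth $j$ in the tree of $v$ the value $u^jz_v$, so that $R_v=0$. On each path use the minimizer from Lemma~\ref{lem:elim}a. This defines a vector $x^+$ on the skeleton with
\[
Z_\sigma(x^+)=s\alpha^2\Big(t\sum_v\deg_{G_0}(v)z_v^2-z^TA_\tau z\Big)\le s\alpha^2\big(19t-\sqrt{21}\big)\le-4.58\,s\alpha^2 .
\]
Negating the side that does not contain the roots gives a vector $x^-$ with $Z_{-\sigma}(x^-)=Z_\sigma(x^+)$. Extend $x^+$ and $x^-$ to each $P_v$ by $z_v$ times the vectors from (ii). Then
\[
Q_\sigma(x^+)+Q_{-\sigma}(x^-)\le2(1-y)-9.16\,s\alpha^2\le-0.16\,s\alpha^2 .
\]
The gadget $P$ has finitely many signings, the length $\ell$ is fixed, and $G_0$ has bounded degree. So $\norm{x^\pm}^2\le C\norm z^2=C$ for a constant $C$, and we may take $\delta=0.08\,s\alpha^2/C$.
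\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ram}]
The problem is in NP, since a signing is Ramanujan exactly when the integer matrix $4(d-1)I-A_\sigma^2$ is positive semidefinite.

For hardness, take a graph $G_0$ from Theorem~\ref{thm:19}, build $F$, and output $\widehat F_T$ with $T=\lceil6/\delta\rceil$. The gadget $P$ and the numbers $\ell$ and $T$ depend only on $d$, so this takes polynomial time. By Lemmas~\ref{lem:core} and~\ref{lem:complete}, if $\rho(G_0)=\sqrt{19}$ then $\rho(\widehat F_T)\le2\sqrt{d-1}$. If $\rho(G_0)\ge\sqrt{21}$, then $\rho(\widehat F_T)\ge2\sqrt{d-1}+\delta_d$ with $\delta_d=\beta\delta/(2u(1+2T))$.
\end{proof}

\section{Remarks}

Using Theorem~\ref{thm:general} for $d\ge19$ and Theorem~\ref{thm:ram} for the sixteen smaller degrees, we obtain one constant $\kappa'>0$ such that, for every $d\ge3$, it is NP-hard to approximate $\rho$ within a factor $1+\kappa'$ on graphs of maximum degree $d$. The algorithms of~\cite{Xu2} and~\cite{Be2} achieve the factors $2$ on bipartite graphs and $\sqrt5$ on all graphs. We have not determined the optimal constant. In particular, we do not know whether $\sqrt d$ is hard to distinguish from $(2-\epsilon)\sqrt d$.

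The graphs in Theorem~\ref{thm:general} are bipartite, so the theorem applies equally to minimizing the largest eigenvalue, which is the form of the problem in~\cite{CCCK}. They are not regular, and we do not know whether a gap independent of $d$ holds for regular graphs.

The graphs in Theorem~\ref{thm:ram} are regular but not bipartite. This cannot be avoided, because every bipartite graph has a Ramanujan signing~\cite{MSS}. We do not claim that they are Ramanujan graphs, so our results do not address the conjecture restricted to Ramanujan base graphs.

\begin{thebibliography}{99}

\bibitem{Be1} J.~Beiruty. Counterexamples to the Bilu--Linial signing conjecture in every degree $d\ge3$ and an improved upper bound. arXiv:2611.37383, 2026.

\bibitem{Be2} J.~Beiruty. An improved bound for Bilu--Linial graph signings in deterministic polynomial time. arXiv:2612.00571, 2026.

\bibitem{BL} Y.~Bilu and N.~Linial. Lifts, discrepancy and nearly optimal spectral gap. \emph{Combinatorica}, 26:495--519, 2006.

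\bibitem{CCCK} C.~Carlson, K.~Chandrasekaran, H.-C.~Chang and A.~Kolla. Invertibility and largest eigenvalue of symmetric matrix signings. arXiv:1611.03624, 2016.

\bibitem{CNN} M.~Charikar, A.~Newman and A.~Nikolov. Tight hardness results for minimizing discrepancy. In \emph{SODA}, 2011.

\bibitem{Gur} V.~Guruswami. Inapproximability results for set splitting and satisfiability problems with no mixed clauses. \emph{Algorithmica}, 38:451--469, 2004.

\bibitem{Hu} H.~Huang. Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture. \emph{Annals of Mathematics}, 190:949--955, 2019.

\bibitem{JSS} A.~Jadbabaie, A.~Saberi and S.~Sra. Kadison--Singer partitions and Bilu--Linial graph signings in polynomial time. arXiv:2609.23855, 2026.

\bibitem{MSS} A.~W.~Marcus, D.~A.~Spielman and N.~Srivastava. Interlacing families I: Bipartite Ramanujan graphs of all degrees. \emph{Annals of Mathematics}, 182:307--325, 2015.

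\bibitem{SKZ} A.~Saade, F.~Krzakala and L.~Zdeborov\'a. Spectral clustering of graphs with the Bethe Hessian. In \emph{NIPS}, 2014.

\bibitem{SZ} D.~A.~Spielman and P.~Zhang. Hardness results for Weaver's discrepancy problem. In \emph{APPROX/RANDOM}, 2022. arXiv:2205.01482.

\bibitem{Xu1} Z.~Xu. A 3-regular counterexample to the Bilu--Linial signing conjecture. arXiv:2609.15591, 2026.

\bibitem{Xu2} Z.~Xu. A deterministic polynomial-time algorithm for the Bilu--Linial signing problem on bipartite graphs. arXiv:2610.09972, 2026.

\end{thebibliography}

\end{document}
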